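\documentclass[10pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\scriptE}{\mathcal{E}}
\newcommand{\scriptL}{\mathcal{L}}
\newcommand{\Bc}{B_{\gamma,p}^{\mathrm{conc}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Extremizing sequences on monomial curves]{A short proof of the compactness dichotomy for Fourier restriction to monomial curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biswas and Stovall proved that an extremizing sequence for Fourier extension from a monomial curve has a subsequence that, modulo symmetries, either converges or concentrates at one or two points. They also showed that concentration is possible exactly when the operator norm equals an explicit threshold. We give a short proof of this theorem in every dimension and in the full range of exponents. It needs no refined extension inequality, no Whitney decomposition, and no iterative extraction of profiles. Its two main estimates are applications of Plancherel's theorem.
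\end{abstract}

\maketitle

\section{Introduction}

This article gives a short proof of the theorem of Biswas and Stovall \cite{BS} describing the extremizing sequences for $L^p\to L^q$ Fourier extension from a monomial curve. The statements below are theirs; our contribution is the argument.

We first recall the inequality in question. Let $d\geq2$, set $D:=\frac{d^2+d}2$, and let
$$
\gamma(t)=\bigl(\tfrac{t^{l_1}}{l_1!},\ldots,\tfrac{t^{l_d}}{l_d!}\bigr),\qquad 1\leq l_1<\cdots<l_d,
$$
with integer exponents. We call $\gamma$ \emph{even} if all the $l_j$ are even, \emph{odd} if they are all odd, and \emph{mixed} otherwise. The moment curve $\gamma_0$, for which $l_j=j$, is allowed. Affine arclength has density $\lambda_\gamma:=|\det(\gamma',\ldots,\gamma^{(d)})|^{1/D}$, and the extension operator is
$$
\scriptE_\gamma f(x):=\int_\R e^{ix\cdot\gamma(t)}f(t)\lambda_\gamma(t)\,dt,\qquad x\in\Rd.
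$$

\begin{theorem}[\cite{BOS,Drury,DM87,Sjolin,Stovall16}]\label{T:bounded}
If $1\leq p<D+1$ and $q=Dp'$, then $\scriptE_\gamma$ is bounded from $L^p(\lambda_\gamma)$ to $L^q(\Rd)$.
\end{theorem}

This is a special case of the uniform bound for polynomial curves in \cite{Stovall16}, and it is the only result from restriction theory that we assume. From now on, fix
$$
1<p<D+1,\qquad q:=Dp',\qquad \tilde p:=\max(p,p').
$$
Equivalently, $\frac{d^2+d+2}2<q<\infty$. Note that $q>\tilde p$.

For $p=2$, loss of compactness at a pair of antipodal points was analyzed on the sphere by Frank--Lieb--Sabin \cite{FLS} and on the cubic curve by Frank--Sabin \cite{FrankSabin}. A method for $p\neq2$ was introduced by Stovall \cite{Stovall20} for the paraboloid. It has since been carried to the moment curve \cite{BSmoment}, the sphere \cite{FlockStovall}, monomial curves \cite{BS}, and the hyperbolic paraboloid \cite{BOSS}. In the scale-invariant setting, that method starts from a refined extension inequality and continues with a profile decomposition. For the theorem considered here, we know of no earlier proof other than the one in \cite{BS}.

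Let $B_{\gamma,p}$ be the operator norm in Theorem~\ref{T:bounded}. An \emph{extremizer} is a nonzero $f$ with $\|\scriptE_\gamma f\|_q=B_{\gamma,p}\|f\|_{L^p(\lambda_\gamma)}$. A sequence $\{f_n\}$ is \emph{extremizing} if $\|\scriptE_\gamma f_n\|_q/\|f_n\|_{L^p(\lambda_\gamma)}\to B_{\gamma,p}$, and \emph{normalized} if $\|f_n\|_{L^p(\lambda_\gamma)}=1$. A \emph{symmetry} is an isometry of $L^p(\lambda_\gamma)$ that $\scriptE_\gamma$ intertwines with an isometry of $L^q$. The symmetries that we construct will be compositions of modulations $f\mapsto e^{ix_0\cdot\gamma}f$ and normalized dilations, the latter including the reflection $t\mapsto-t$.

To describe concentration, define
$$
\psi_{p,q}(\alpha):=(1+\alpha^p)^{-q/p}\,\frac1{2\pi}\int_0^{2\pi}|1+\alpha e^{i\theta}|^q\,d\theta,\qquad \Psi_{p,q}:=\max_{0\leq\alpha\leq1}\psi_{p,q}(\alpha),
$$
and
$$
\Bc:=B_{\gamma_0,p}\times\begin{cases}\Psi_{p,q}^{1/q},&\gamma\text{ odd},\\ 2^{1/p'},&\gamma\text{ even},\\ 1,&\gamma\text{ mixed}.\end{cases}
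$$
Call $(f,g,\alpha)$ an \emph{admissible triple} if $f$ and $g$ are extremizers of $\scriptE_{\gamma_0}$ with $|\scriptE_{\gamma_0}f|=|\scriptE_{\gamma_0}g|$ a.e., and $\alpha\in[0,1]$ maximizes $\psi_{p,q}$. For such a triple and $\delta>0$, put
\begin{equation}\label{E:fdelta}
f_\delta(t):=\delta^{-1/p}\chi_{\{|t|\leq2\}}\times\begin{cases}
f(\frac{t-1}\delta)+\alpha\,\overline{g(\frac{-t-1}\delta)},&\gamma\text{ odd},\\[2pt]
f(\frac{t-1}\delta)+f(\frac{-t-1}\delta),&\gamma\text{ even},\\[2pt]
f(\frac{t-1}\delta),&\gamma\text{ mixed}.\end{cases}
\end{equation}

\begin{theorem}[\textbf{Lower bound} \cite{BS}]\label{T:lower}
We have $B_{\gamma,p}\geq\Bc$. If equality holds, then $f_\delta$ is extremizing as $\delta\searrow0$, for every admissible triple.
\end{theorem}

\begin{theorem}[\textbf{Main result} \cite{BS}]\label{T:main}
Let $\{f_n\}$ be a normalized extremizing sequence for $\scriptE_\gamma$. After passing to a subsequence, there are symmetries $S_n$ for which one of the following holds.
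\begin{enumerate}
\item[(i)] $S_nf_n$ converges in $L^p(\lambda_\gamma)$ to an extremizer.
\item[(ii)] $\|S_nf_n-f_{\delta_n}\|_{L^p(\lambda_\gamma)}\to0$ for some admissible triple and some $\delta_n\searrow0$.
\end{enumerate}
A normalized extremizing sequence obeying \textup{(ii)} exists if and only if $B_{\gamma,p}=\Bc$.
\end{theorem}

The existence of extremizers for the moment curve, proved in \cite{BSmoment}, is an input in \cite{BS}. Here it is a consequence of the proof.

\section{Outline of the proof}

In \cite{BS}, a refinement of Theorem~\ref{T:bounded} is derived from a dyadic decomposition in the torsion, a Whitney decomposition of the $d$-fold sum of the curve into nearly convex pieces, and an almost orthogonality argument. The refinement is iterated to cut $f_n$ into frequency localized pieces. Each piece is given an $L^2$ profile decomposition, which is then transferred to $L^p$. Finally, convergence, one-point concentration, and two-point concentration are treated in turn. We bypass these steps, and accordingly do not recover the intermediate results that \cite{BS} proves for general polynomial curves.

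We parametrize by affine arclength $u$ and use the dilations to normalize the \emph{height} of $\scriptE_\gamma f_n$. Concentration at $t=\pm1$ then becomes escape to $u=\pm\infty$ at unit scale. This puts us in the locally compact setting of Lions \cite{Lions}, where it suffices to exclude vanishing and splitting.

Section~\ref{S:lower} introduces a limiting operator $\scriptL$, which lets us treat all cases at once, and proves Theorem~\ref{T:lower}. The averaging over a relative phase follows \cite{FLS}, and the computation of the norm of $\scriptL$ follows \cite{FlockStovall,BS}.

Section~\ref{S:vanishing} excludes vanishing. We cut the $d$-th power of the extension into two pieces, a near-diagonal one that is small in $L^\infty$ and an off-diagonal one that is small in $L^2$. This replaces the refined inequality. Applying Plancherel to a $d$-fold product is classical, as is the Jacobian bound that we use; see \cite{Christ,DM85}. Real interpolation is used to select a height, in a different form, in \cite{BSmoment,BOSS}.

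Section~\ref{S:frequency} excludes splitting in $u$. In coordinates adapted to one bubble, the curve moves quickly away from that bubble and its possible antipode. The rest of $f_n$ therefore has a locally small extension, by Plancherel in one variable. This is the mechanism of one-dimensional local smoothing \cite{KPV}; local smoothing is also used to obtain compactness in \cite{FrankSabin,Stovall20}.

Section~\ref{S:space} excludes splitting in $x$. The extension essentially lives on a bounded number of unit cubes, by an interpolation argument in the spirit of \cite{FVV}. One cluster of cubes is singled out by Stovall's $\ell^{\tilde p}$ inequality \cite{Stovall20}, which we deduce from the scalar Riesz--Thorin theorem. Section~\ref{S:main} assembles the proof of Theorem~\ref{T:main}.

\subsection*{Notation}
Implicit constants may depend on $\gamma$ and $p$, and further dependence is shown by subscripts. Let $|\vec l\,|:=\sum_jl_j$. A Vandermonde determinant gives $\lambda_\gamma(t)=c_\gamma|t|^\kappa$, with $c_\gamma>0$ and $\kappa:=|\vec l\,|/D-1\geq0$. Set $u=U(t):=\int_0^t\lambda_\gamma$ and $\Gamma:=\gamma\circ U^{-1}$. Then
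$$
\Gamma_j(u)=c_j(\sgn u)^{l_j}|u|^{\beta_j},\qquad c_j>0,\quad\beta_j:=Dl_j/|\vec l\,|.
$$
The $\beta_j$ increase and have mean $\frac{d+1}2$, so
\begin{equation}\label{E:beta}
\beta_1<\tfrac{d+1}2<\beta_d.
\end{equation}
For $a>0$, the matrix $T(a):=(\Gamma'(a),\ldots,\Gamma^{(d)}(a))$ satisfies $|\det T(a)|=1$, by the chain rule and the definition of $U$.

We identify $L^p(\lambda_\gamma)$ with $L^p(\R;du)$, so that $\scriptE_\gamma$ becomes
$$
Ef(x)=\int_\R e^{ix\cdot\Gamma(u)}f(u)\,du.
$$
The dilations are now $f\mapsto|b|^{1/p}f(b\,\cdot)$, $b\neq0$. For $b>0$, the matrix $\Delta_b:=\diag(b^{\beta_j})$ has determinant $b^D$, and
\begin{equation}\label{E:dilation}
\Gamma(bu)=\Delta_b\Gamma(u),\qquad E\bigl(b^{1/p}f(b\,\cdot)\bigr)(x)=b^{-1/p'}Ef(\Delta_b^{-1}x).
\end{equation}
We abbreviate $B:=B_{\gamma,p}$, $B_0:=B_{\gamma_0,p}$, and $E_0:=\scriptE_{\gamma_0}$. We also fix $p_1\in(p,D+1)$ and set $q_1:=Dp_1'<q$. The circle $\T$ carries its probability measure, and cubes are parallel to the axes.

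\section{Proof of Theorem~\ref{T:lower}: The limiting operator}\label{S:lower}

In this section we set up the coordinates in which an extremizing sequence will converge, and we identify the operator that governs its limit.

A \emph{frame} is a sequence $\{a_n\}$ that is either identically zero (the \emph{trivial} frame) or satisfies $0<a_n\to\infty$ (an \emph{escaping} frame). Set $\Gamma_n:=\Gamma$ in the first case and $\Gamma_n:=T(a_n)^{-1}\Gamma$ in the second, and let
$$
E_nf(x):=\int_\R e^{ix\cdot\Gamma_n(u)}f(u)\,du.
$$
This is $Ef$ composed with a volume preserving linear map, so $E_n$ obeys the same bounds as $E$. Multiplication by $e^{ix_0\cdot\Gamma_n}$ is a modulation, and it translates $E_nf$ by $x_0$.

Let $w:=T(1)^{-1}\Gamma$. Differentiating the first identity in \eqref{E:dilation} gives $T(a)\diag(a^k)=\Delta_aT(1)$. Hence, in an escaping frame,
\begin{equation}\label{E:w}
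\Gamma_n(a_nv)=\bigl(a_n^kw_k(v)\bigr)_{k=1}^d,\qquad v\in\R.
\end{equation}
We have $w(1)\neq0$ and $w_k^{(j)}(1)=\delta_{jk}$ for $1\leq j,k\leq d$. So, with $\xi_n:=\Gamma_n(a_n)$, Taylor's theorem yields
\begin{equation}\label{E:taylor}
|\xi_n|\to\infty,\qquad\Gamma_n(a_n+s)-\xi_n\to\gamma_0(s)\quad\text{in }C^2_{\mathrm{loc}}(\R).
\end{equation}

Let $\Sigma:=\{\pm1\}$ if the frame is escaping and $\gamma$ is even or odd, and let $\Sigma:=\{1\}$ otherwise. Put $X:=\Sigma\times\R$, and write $\phi_\pm:=\phi(\pm1,\cdot)$ for functions on $X$. Define
$$
N_n^R:=\bigcup_{\sigma\in\Sigma}[\sigma a_n-R,\sigma a_n+R],\qquad P_nf(\sigma,s):=f(\sigma(a_n+s)),
$$
with the convention that, when $\Sigma=\{\pm1\}$, $P_nf$ is set equal to zero for $s\leq-a_n$. Thus $P_n:L^p(\R)\to L^p(X)$ is an isometry. A bounded sequence in $L^p(\R)$ is \emph{tight} if
$$
\lim_{R\to\infty}\limsup_n\|f_n\|_{L^p(\R\setminus N_n^R)}=0.
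$$
This holds, for instance, if $P_nf_n$ converges in norm.

The limiting operator $\scriptL:L^p(X)\to L^q(\Rd\times\T)$ is
$$
\scriptL\phi(x,\theta):=\begin{cases}
E\phi_+(x),&\text{trivial frame},\\
E_0\phi_+(x),&\text{escaping frame, $\gamma$ mixed},\\
E_0(\phi_++\phi_-)(x),&\text{escaping frame, $\gamma$ even},\\
E_0\phi_+(x)+e^{i\theta}\,\overline{E_0\overline{\phi_-}(x)},&\text{escaping frame, $\gamma$ odd}.
\end{cases}
$$
It is bounded by Theorem~\ref{T:bounded}.

\begin{lemma}\label{L:local}
If $\{f_n\}$ is tight and $P_nf_n\rightharpoonup\phi$ weakly, then for every ball $O\subset\Rd$,
$$
\|E_nf_n\|_{L^q(O)}\to\|\scriptL\phi\|_{L^q(O\times\T)}.
$$
\end{lemma}

\begin{proof}
Replacing $f_n$ by $f_n\chi_{N_n^R}$ replaces $\phi$ by $\phi\chi_{\{|s|\leq R\}}$. By tightness and the uniform boundedness of the operators, we may therefore assume that $f_n$ is supported in $N_n^R$. In the trivial frame, $Ef_n\to E\phi_+$ pointwise and boundedly, and we are done.

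In an escaping frame, \eqref{E:taylor} shows that the interval around $a_n$ contributes $e^{ix\cdot\xi_n}(E_0\phi_+(x)+o(1))$ to $E_nf_n(x)$, where $o(1)$ tends to zero pointwise and boundedly. If $\gamma$ is even or odd, then so is $\Gamma_n$, and the interval around $-a_n$ contributes
$$
e^{ix\cdot\xi_n}\bigl(E_0\phi_-(x)+o(1)\bigr)\quad\text{or}\quad e^{-ix\cdot\xi_n}\bigl(\overline{E_0\overline{\phi_-}(x)}+o(1)\bigr),
$$
respectively. In every case, $|E_nf_n(x)|=|\scriptL\phi(x,-2x\cdot\xi_n)|+o(1)$.

It remains to note that $\int_OH(x,-2x\cdot\xi_n)\,dx\to\int_{O\times\T}H$ for every continuous $H$ on $\overline O\times\T$, in particular for $H=|\scriptL\phi|^q$. For $H=h(x)e^{ik\theta}$ this is the Riemann--Lebesgue lemma, and such functions span a dense subspace.
\end{proof}

In an escaping frame, we call $\phi\in L^p(X)$ \emph{admissible} if it equals $f$, $(f,f)$, or $(f,\alpha\overline g)$, according as $\gamma$ is mixed, even, or odd, for some admissible triple $(f,g,\alpha)$.

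\begin{lemma}\label{L:norm}
In an escaping frame, $\|\scriptL\|=\Bc$. A function is an extremizer of $\scriptL$ if and only if it is admissible, possibly after an exchange of $\phi_+$ and $\phi_-$ when $\gamma$ is odd.
\end{lemma}

\begin{proof}
The mixed case is immediate, with $g=f$. In the even case,
$$
\|\scriptL\phi\|_q\leq B_0\|\phi_++\phi_-\|_p\leq2^{1/p'}B_0\|\phi\|_p.
$$
By strict convexity, the second inequality is an equality exactly when $\phi_+=\phi_-$. Both claims follow.

In the odd case, let $F:=|E_0\phi_+|$ and $G:=|E_0\overline{\phi_-}|$. Then
\begin{align*}
\|\scriptL\phi\|_q^q&=\int\psi_{p,q}\Bigl(\frac{\min(F,G)}{\max(F,G)}\Bigr)(F^p+G^p)^{q/p}\,dx\leq\Psi_{p,q}\|F^p+G^p\|_{q/p}^{q/p}\\
&\leq\Psi_{p,q}\bigl(\|F\|_q^p+\|G\|_q^p\bigr)^{q/p}\leq\Psi_{p,q}B_0^q\|\phi\|_p^q.
\end{align*}
If $\phi=(f,\alpha\overline f)$ with $\psi_{p,q}(\alpha)=\Psi_{p,q}$, the first two inequalities are equalities. Taking $f$ nearly extremal for $E_0$ gives $\|\scriptL\|=\Psi_{p,q}^{1/q}B_0$. If $\phi$ is admissible, all three are equalities.

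Conversely, let $\phi$ be an extremizer. Exchanging its components replaces $(F,G)$ by $(G(-\cdot),F(-\cdot))$, so we may assume that $\|G\|_q\leq\|F\|_q$. Since $q>p$, equality in the second inequality forces $G=\alpha F$ for a constant $\alpha\in[0,1]$. Equality in the first gives $\psi_{p,q}(\alpha)=\Psi_{p,q}$. Equality in the third says that each of $\phi_+$ and $\overline{\phi_-}$ is zero or an extremizer of $E_0$. Take $f:=\phi_+$, and take $g:=\overline{\phi_-}/\alpha$ if $\alpha>0$ and $g:=f$ if $\alpha=0$.
\end{proof}

We now relate escaping frames to concentration in the variable $t$. For $\phi\in L^p(X)$, let
$$
\phi_\delta(t):=\delta^{-1/p}\chi_{\{|t|\leq2\}}\sum_{\sigma\in\Sigma}\phi\bigl(\sigma,\tfrac{\sigma t-1}\delta\bigr).
$$
For admissible $\phi$, this is the function $f_\delta$ in \eqref{E:fdelta}.

\begin{lemma}\label{L:convert}
In an escaping frame, let $\delta_n:=((1+\kappa)a_n)^{-1}$, and let $\Lambda_n$ be the dilation with parameter $b=U(1)/a_n$. Then $P_n\Lambda_n\phi_{\delta_n}\to c_\gamma^{1/p}\phi$ in $L^p(X)$.
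\end{lemma}

\begin{proof}
Since $\lambda_\gamma$ is bounded on $[-2,2]$, the maps $\phi\mapsto\phi_\delta$ are uniformly bounded from $L^p(X)$ to $L^p(\lambda_\gamma)$. So we may take $\phi$ continuous with compact support. For large $n$, the function $P_n\Lambda_n\phi_{\delta_n}$ is then supported in a fixed compact set. As $U(1)=c_\gamma/(1+\kappa)$, its value there is
$$
c_\gamma^{1/p}\,\phi\Bigl(\sigma,\,(1+\kappa)a_n\bigl[(1+s/a_n)^{1/(1+\kappa)}-1\bigr]\Bigr).
$$
This tends uniformly to $c_\gamma^{1/p}\phi(\sigma,s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:lower}]
Given $\delta_n\searrow0$, use the frame $a_n=((1+\kappa)\delta_n)^{-1}$. For $\phi\in L^p(X)$, set $f_n:=c_\gamma^{-1/p}\Lambda_n\phi_{\delta_n}$. By Lemma~\ref{L:convert}, $\{f_n\}$ is tight and $\|f_n\|_p\to\|\phi\|_p$. Applying Lemma~\ref{L:local} to arbitrarily large balls,
$$
\|\scriptL\phi\|_q\leq\liminf_n\|Ef_n\|_q\leq B\|\phi\|_p.
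$$
By Lemma~\ref{L:norm}, $\Bc\leq B$. If $\Bc=B$ and $\phi$ is admissible, then the two ends of the display agree, so $\{f_n\}$ is extremizing. Hence so is $\{f_{\delta_n}\}$.
\end{proof}

In particular, $\|\scriptL\|\leq B$ in every frame.

\section{Nonvanishing of extremizing sequences}\label{S:vanishing}

Our next task is to find a frame in which an extremizing sequence retains some mass.

\begin{proposition}\label{P:nonvanishing}
Let $\{f_n\}$ be a normalized extremizing sequence. After applying dilations and passing to a subsequence, there are a frame and a number $R_0$ such that
\begin{equation}\label{E:mass}
\liminf_n\int_{N_n^{R_0}}|f_n|\,du>0.
\end{equation}
\end{proposition}

We will measure extensions in the norm
$$
\|F\|_*:=\sup_{|\Omega|\leq1}\int_\Omega|F|,
$$
which is at most $\|F\|_r$ for every $1\leq r\leq\infty$. For $\|f\|_p\leq1$ and $A\geq1$, let $f^{[A]}:=f\chi_{\{1/A<|f|\leq A\}}$. The part of $f$ above height $A$ has $L^1$ norm at most $A^{1-p}$, and the part below height $1/A$ has $L^{p_1}$ norm at most $A^{p/p_1-1}$. The $L^1\to L^\infty$ and $L^{p_1}\to L^{q_1}$ bounds for $E$ therefore give, for some $\nu>0$,
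\begin{equation}\label{E:truncate}
\|E(f-f^{[A]})\|_*\lesssim A^{-\nu},\qquad\|f^{[A]}\|_1\leq A^{p-1},\qquad\|f^{[A]}\|_2\leq A^{p/2}.
\end{equation}
The same holds with $E_n$ in place of $E$.

The following standard estimate will be used with $m=d$ here, and with $m=1$ in Section~\ref{S:frequency}.

\begin{lemma}\label{L:plancherel}
Let $W\subset\R^m$ be open, and let $\Phi:W\to\R^m$ be $C^1$ and at most $M$-to-one, with $|\det\Phi'|\geq K>0$. For $H\in L^1\cap L^2(W)$,
$$
\Bigl\|\int_We^{ix\cdot\Phi(u)}H(u)\,du\Bigr\|_{L^2_x(\R^m)}^2\leq(2\pi)^mMK^{-1}\|H\|_2^2.
$$
\end{lemma}

\begin{proof}
The pushforward of $H\,du$ has density $\sum_{\Phi(u)=\xi}H(u)/|\det\Phi'(u)|$. By Cauchy--Schwarz and the change of variables formula, the square of its $L^2$ norm is at most $M\int_W|H|^2/|\det\Phi'|$. Now apply Plancherel.
\end{proof}

\begin{lemma}\label{L:vanishing}
If $\|f_n\|_p\leq1$ and $\sup_a\int_a^{a+1}|f_n|\to0$, then $\|Ef_n\|_*\to0$.
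\end{lemma}

\begin{proof}
By \eqref{E:truncate}, it suffices to treat $h_n:=f_n^{[A]}$ for fixed $A$. By the triangle inequality and reflection, we may assume that $h_n$ is supported in $(0,\infty)$. Then
\begin{equation}\label{E:power}
(Eh_n(x))^d=\int_{(0,\infty)^d}e^{ix\cdot\Phi(u)}\prod_{i=1}^dh_n(u_i)\,du,\qquad\Phi(u):=\sum_{i=1}^d\Gamma(u_i).
\end{equation}
For $L\geq1$, let $W_L$ be the set where $u_i>L$ for all $i$ and $|u_i-u_j|>L$ for all $i\neq j$. We claim that
\begin{equation}\label{E:jacobian}
|\det\Phi'|\gtrsim L\quad\text{on }W_L.
\end{equation}

Write $u_i=U(t_i)$. The quotient $\det(t_i^{l_j-1})/\prod_{i<j}(t_j-t_i)$ is a Schur polynomial. It is nonzero, symmetric, and homogeneous of degree $|\vec l\,|-D=\kappa D$, and its coefficients are nonnegative integers \cite[Chapter I, \S\S3, 5]{Macdonald}. Average one of its monomials over all permutations of the variables. By the arithmetic-geometric mean inequality, the polynomial is at least $\prod_it_i^{\kappa(d+1)/2}$. Since $\Gamma'(u_i)=\gamma'(t_i)/\lambda_\gamma(t_i)$, we obtain
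$$
|\det\Phi'(u)|\gtrsim\prod_{i<j}(t_it_j)^{\kappa/2}|t_i-t_j|.
$$
For $0<s<t$, the quantity $(st)^{\kappa/2}(t-s)$ is $\gtrsim U(t)-U(s)$ if $t\leq2s$, and is $\gtrsim U(s)$ if $t>2s$. So each factor is $\gtrsim L$ on $W_L$, which proves \eqref{E:jacobian}.

By B\'ezout's theorem, $d$ polynomial equations of degrees $l_1,\ldots,l_d$ in $d$ unknowns have at most $l_1\cdots l_d$ solutions with nonzero Jacobian. Applying this in the variables $t_i$, we see that $\Phi$ is at most $l_1\cdots l_d$-to-one on $W_L$.

We bound the contribution of $W_L$ to \eqref{E:power} in $L^2$, by Lemma~\ref{L:plancherel}. Off $W_L$, some variable lies within $L$ of zero or of another variable, and we bound this contribution in $L^\infty$ by taking absolute values. With H\"older's inequality, the result is
$$
\|Eh_n\|_*^d\leq\|(Eh_n)^d\|_*\lesssim L^{-1/2}\|h_n\|_2^d+L\|h_n\|_1^{d-1}\sup_a\int_a^{a+1}|h_n|.
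$$
Let $n\to\infty$ and then $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:nonvanishing}]
As $E$ maps $L^1$ to $L^\infty$ and $L^{p_1}$ to $L^{q_1}$, the Marcinkiewicz interpolation theorem \cite[\S5.3]{BL} shows that it maps $L^p$ to the Lorentz space $L^{q,p}$. In terms of $V_n(\tau):=\tau^q|\{|Ef_n|>\tau\}|$, this says that $\int_0^\infty V_n(\tau)^{p/q}\,\frac{d\tau}\tau\lesssim1$. Thus
$$
\|Ef_n\|_q^q=q\int_0^\infty V_n(\tau)\,\frac{d\tau}\tau\lesssim\sup_\tau V_n(\tau)^{1-p/q}.
$$
Since $q>p$, we have $V_n(\tau_n)\gtrsim1$ for some $\tau_n>0$ and all large $n$. Dilate $f_n$ by $b=\tau_n^{p'}$. By \eqref{E:dilation}, the new sequence obeys $|\{|Ef_n|>1\}|\gtrsim1$, and so $\|Ef_n\|_*\gtrsim1$.

By Lemma~\ref{L:vanishing}, along a subsequence there are unit intervals on which the integral of $|f_n|$ is bounded below. Passing to a further subsequence, either these intervals stay bounded or, after a reflection, their centers tend to $+\infty$. Use the trivial frame in the first case, and let $a_n$ be the centers in the second.
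\end{proof}

\section{Frequency localization}\label{S:frequency}

We now show that a frame which captures some of the mass of an extremizing sequence captures all of it. Given a frame and a normalized sequence $\{f_n\}$, write
$$
h_n^R:=f_n\chi_{N_n^R\cap\{|f_n|\leq R\}},\qquad r_n^R:=f_n-h_n^R.
$$

\begin{proposition}\label{P:frequency}
If $\{f_n\}$ is a normalized extremizing sequence obeying \eqref{E:mass}, then, along a subsequence,
\begin{equation}\label{E:localized}
\lim_{R\to\infty}\limsup_n\|r_n^R\|_p=0.
\end{equation}
\end{proposition}

The point is that $E_nh_n^R$ lives on a bounded number of unit cubes, while $E_nr_n^R$ is small on every unit cube.

\begin{lemma}\label{L:cubes}
For all $R,\eps>0$ there is $J$ such that, for each large $n$, some union $\Omega_n$ of at most $J$ unit cubes satisfies $\|E_nh_n^R\|_{L^q(\Rd\setminus\Omega_n)}\leq\eps$.
\end{lemma}

\begin{proof}
By the triangle inequality, it suffices to treat the restriction $h$ of $h_n^R$ to one of the intervals $[\sigma a_n-R,\sigma a_n+R]$. On that interval, $\Gamma_n-\Gamma_n(\sigma a_n)=O_R(1)$; in an escaping frame this follows from \eqref{E:taylor} and parity. Hence $|E_nh|$ has Lipschitz constant $O_R(1)$. Also, $\|E_nh\|_{q_1}\lesssim\|h\|_{p_1}\lesssim_R1$.

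Let $\Omega_n$ be the union of the unit lattice cubes on which $|E_nh|$ somewhere exceeds $\eta$. Each of them contributes $\gtrsim_{R,\eta}1$ to $\int|E_nh|^{q_1}$, so there are $O_{R,\eta}(1)$ of them. Off $\Omega_n$, the integral of $|E_nh|^q$ is $\lesssim_R\eta^{q-q_1}$. Take $\eta$ small.
\end{proof}

The next lemma explains why only the points $\sigma a_n$, $\sigma\in\Sigma$, can interact.

\begin{lemma}\label{L:speed}
Let $K\geq1$ and $Z_n:=\{u\neq0:\max_k|\Gamma_{n,k}'(u)|\leq K\}$. There is $R$ such that $|Z_n\setminus N_n^R|\to0$.
\end{lemma}

\begin{proof}
In the trivial frame, $Z_n$ is a fixed bounded set, because $\beta_d>1$. In an escaping frame, write $a=a_n$, take $n$ large, and let $u=av\in Z_n$. By \eqref{E:w},
\begin{equation}\label{E:slow}
|w_k'(v)|\leq Ka^{1-k},\qquad1\leq k\leq d.
\end{equation}

We first consider small $v$. In the expansion $w_d=\sum_j\zeta_j\Gamma_j$, the coefficient $\zeta_1$ is, up to sign, the minor of $T(1)$ obtained by deleting the first row and the last column. This minor is a nonzero multiple of the Vandermonde determinant of $\beta_2,\ldots,\beta_d$, so $\zeta_1\neq0$. By \eqref{E:beta}, there is $v_0\in(0,1)$, depending only on $\gamma$, such that
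$$
|w_d'(v)|\gtrsim|v|^{\beta_1-1}\geq|v|^{(d-1)/2},\qquad0<|v|<v_0.
$$
For such $v$, \eqref{E:slow} gives $|v|\lesssim_Ka^{-2}$, that is, $|u|\lesssim_Ka^{-1}$. These $u$ form a set whose measure tends to zero.

Now let $|v|\geq v_0$. By \eqref{E:slow}, $\Gamma'(v)=T(1)w'(v)=w_1'(v)\Gamma'(1)+O(K/a)$. In coordinates,
$$
(\sgn v)^{l_j-1}|v|^{\beta_j-1}=w_1'(v)+O(K/a),\qquad1\leq j\leq d.
$$
The equation with $j=d$ shows that $|v|\lesssim_K1$. Comparing the $j$-th equation with the first then gives
$$
(\sgn v)^{l_j-l_1}|v|^{\beta_j-\beta_1}=1+O_K(1/a),\qquad2\leq j\leq d.
$$
Thus $|v|=1+O_K(1/a)$, and $v<0$ is possible only if all the $l_j$ have the same parity. In other words, $u\in N_n^R$ for some $R=R(K)$.
\end{proof}

\begin{lemma}\label{L:smoothing}
With the supremum taken over all unit cubes $Q$,
$$
\lim_{R\to\infty}\limsup_n\sup_Q\|E_nr_n^R\|_{L^1(Q)}=0.
$$
\end{lemma}

\begin{proof}
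Fix $A,K\geq1$, and let $R\geq A$ be large enough for Lemma~\ref{L:speed}. The function $g:=(r_n^R)^{[A]}$ vanishes on $N_n^R$. Decompose it as $g=g\chi_{Z_n}+\sum_{k=1}^dg_k$, where $g_k$ is the restriction of $g$ to a subset of $\{u\neq0:|\Gamma_{n,k}'(u)|>K\}$. First,
$$
\|E_n(g\chi_{Z_n})\|_\infty\leq A|Z_n\setminus N_n^R|\to0.
$$
Next, $\Gamma_{n,k}$ is a nonconstant polynomial in $t$ of degree at most $l_d$, so it is at most $l_d$-to-one. Apply Lemma~\ref{L:plancherel} in the variable $x_k$, absorbing the rest of the phase into $H$, and then integrate in the other variables. This gives
$$
\|E_ng_k\|_{L^1(Q)}\leq\|E_ng_k\|_{L^2(Q)}\lesssim K^{-1/2}\|g\|_2.
$$
Combining these bounds with \eqref{E:truncate},
$$
\limsup_n\sup_Q\|E_nr_n^R\|_{L^1(Q)}\lesssim A^{-\nu}+A^{p/2}K^{-1/2}.
$$
Choose $A$ large and then $K$ large.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:frequency}]
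Pass to a subsequence along which $m_R:=\lim_n\|h_n^R\|_p^p$ exists for every positive integer $R$. Then $m_R$ increases to some $m\leq1$, and we must show that $m=1$. Since $\int_{\{|f_n|>R\}}|f_n|\leq R^{1-p}$, \eqref{E:mass} and H\"older's inequality imply that $m>0$.

Fix $R$. For $R'>R$, put $F_n:=E_nh_n^R$ and $G_n:=E_nr_n^{R'}$. Both have $L^q$ norm at most $B$, and $\|F_n\|_\infty\lesssim_R1$. With $\Omega_n$ as in Lemma~\ref{L:cubes}, H\"older's inequality gives
$$
\|F_nG_n\|_{q/2}\leq\eps B+\|F_n\|_\infty\|G_n\|_{L^1(\Omega_n)}^{1/(q-1)}B^{(q-2)/(q-1)}.
$$
Since $\eps$ is arbitrary, Lemma~\ref{L:smoothing} shows that $\limsup_n\|F_nG_n\|_{q/2}\to0$ as $R'\to\infty$. The elementary inequality
$$
(y+z)^q\leq y^q+z^q+q(q-1)\,yz\,(y+z)^{q-2},\qquad y,z\geq0,
$$
and H\"older's inequality now yield
$$
\limsup_{R'\to\infty}\limsup_n\|F_n+G_n\|_q^q\leq B^q\bigl(m^{q/p}+(1-m)^{q/p}\bigr).
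$$
On the other hand, $E_nf_n-F_n-G_n=E_n(h_n^{R'}-h_n^R)$ has $L^q$ norm at most $B(m-m_R)^{1/p}+o(1)$, and $\|E_nf_n\|_q\to B$. Letting $R\to\infty$, we conclude that
$$
1\leq m^{q/p}+(1-m)^{q/p}.
$$
As $q>p$ and $m>0$, this forces $m=1$.
\end{proof}

\section{Spatial localization and $L^p$ convergence}\label{S:space}

It remains to control the oscillation of $f_n$. The argument is the same in every frame.

\begin{proposition}\label{P:convergence}
Let $\{f_n\}$ be a normalized extremizing sequence obeying \eqref{E:localized}. After applying modulations and passing to a subsequence, $P_nf_n$ converges in $L^p(X)$ to a function $\phi$ with $\|\phi\|_p=1$ and $\|\scriptL\phi\|_q=B$.
\end{proposition}

We say that $\phi$ is the \emph{profile} of $\{f_n\}$ at $\{x_n\}\subset\Rd$ if $P_n(e^{ix_n\cdot\Gamma_n}f_n)\rightharpoonup\phi$ weakly in $L^p(X)$. By weak compactness, a profile always exists along a subsequence.

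\begin{lemma}\label{L:HY}
Let $\|f_n\|_p\leq1$, and let $\phi^j$ be the profile of $\{f_n\}$ at $\{x_n^j\}$ for $1\leq j\leq J$. If $|x_n^j-x_n^k|\to\infty$ whenever $j\neq k$, then $\sum_j\|\phi^j\|_p^{\tilde p}\leq1$.
\end{lemma}

\begin{proof}
Let $e_n^j(\sigma,s):=\exp(ix_n^j\cdot\Gamma_n(\sigma(a_n+s)))$, so that $e_n^jP_nf_n\rightharpoonup\phi^j$. Fix a bounded interval $I$ in one of the lines making up $X$. We claim that
\begin{equation}\label{E:orthogonal}
\int_Ie_n^j\overline{e_n^k}\to0,\qquad j\neq k.
\end{equation}
Let $z_n:=x_n^j-x_n^k$. It suffices to consider subsequences along which $z_n/|z_n|\to\omega$. The phase has the form $|z_n|\varphi_n(s)$. By \eqref{E:taylor} and parity, $\varphi_n'$ converges in $C^1_{\mathrm{loc}}(\R\setminus\{0\})$ to $\pm\omega\cdot\gamma_0'$ in an escaping frame. In the trivial frame, the limit is $\omega\cdot\Gamma'$. Either limit has finitely many zeros. Discarding small neighborhoods of these zeros and of the origin, and integrating by parts once, we obtain \eqref{E:orthogonal}.

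Give $I$ its normalized measure, and consider the operator
$$
g\mapsto\Bigl(\frac1{|I|}\int_Ie_n^jg\Bigr)_{j=1}^J.
$$
It has norm at most $1$ from $L^1(I)$ to $\ell^\infty$ and from $L^\infty(I)$ to $\ell^\infty$. By \eqref{E:orthogonal}, the Gram matrix of the $e_n^j$ tends to the identity, so the norm from $L^2(I)$ to $\ell^2$ is $1+o(1)$. By the Riesz--Thorin theorem, the norm from $L^p(I)$ to $\ell^{\tilde p}$ is at most $1+o(1)$. Taking $g=P_nf_n$, we find that
$$
|I|\Bigl(\sum_j\Bigl|\frac1{|I|}\int_I\phi^j\Bigr|^{\tilde p}\Bigr)^{p/\tilde p}\leq\liminf_n\int_I|P_nf_n|^p.
$$
Sum over all dyadic intervals in $X$ of a given length, and let that length tend to zero. Lebesgue's differentiation theorem and Fatou's lemma give $\int_X(\sum_j|\phi^j|^{\tilde p})^{p/\tilde p}\leq1$. The conclusion follows from Minkowski's inequality in $\ell^{\tilde p/p}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:convergence}]
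Let $\eps>0$. By \eqref{E:localized} and Lemma~\ref{L:cubes}, for large $n$ the function $E_nf_n$ has $L^q$ norm at most $\eps$ off a bounded number of unit cubes. Add to these the cube centered at the origin. Along a subsequence, the number of cubes is constant, and the distance between any two centers either stays bounded or tends to infinity. Group together the centers that remain at bounded distance, and choose one representative from each group.

We obtain $x_n^1=0,x_n^2,\ldots,x_n^J$, with mutual distances tending to infinity, and a fixed $\rho$ such that the balls $\{|x-x_n^j|\leq\rho\}$ cover the cubes. Along a further subsequence, $\{f_n\}$ has a profile $\phi^j$ at each $\{x_n^j\}$. The modulated sequences are tight by \eqref{E:localized}, so Lemma~\ref{L:local} applies on each ball. Together with Lemma~\ref{L:HY}, it gives
\begin{equation}\label{E:profiles}
B^q-\eps^q\leq\sum_{j=1}^J\|\scriptL\phi^j\|_q^q,\qquad\sum_{j=1}^J\|\phi^j\|_p^{\tilde p}\leq1.
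\end{equation}

We use this construction twice. First take $\eps<B$, so that some $\phi^j$ is nonzero. Pass to the corresponding subsequence and modulate by $x_n^j$, which does not affect \eqref{E:localized}. Now $P_nf_n\rightharpoonup\phi\neq0$. Set $\mu:=\|\phi\|_p^{\tilde p}\in(0,1]$.

Next apply the construction to the new sequence, with $\eps$ arbitrary. This time $\phi^1=\phi$. Since $\|\scriptL\|\leq B$ and $q>\tilde p$, the terms with $j\geq2$ in the first sum in \eqref{E:profiles} add up to at most $B^q(1-\mu)^{q/\tilde p}$. Letting $\eps\to0$,
$$
B^q\leq\|\scriptL\phi\|_q^q+B^q(1-\mu)^{q/\tilde p}\leq B^q\bigl(\mu^{q/\tilde p}+(1-\mu)^{q/\tilde p}\bigr).
$$
Hence $\mu=1$ and $\|\scriptL\phi\|_q=B$. Finally, $\|P_nf_n\|_p=1=\|\phi\|_p$, and in the uniformly convex space $L^p(X)$, weak convergence together with convergence of the norms implies strong convergence.
\end{proof}

\section{Proof of Theorem~\ref{T:main}: The two alternatives}\label{S:main}

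Let $\{f_n\}$ be a normalized extremizing sequence, and apply Propositions~\ref{P:nonvanishing}, \ref{P:frequency}, and \ref{P:convergence} in turn. After applying symmetries and passing to a subsequence, we have a frame in which $P_nf_n\to\phi$ in $L^p(X)$, with $\|\phi\|_p=1$ and $\|\scriptL\phi\|_q=B$.

If the frame is trivial, then $P_n$ is the identity and $\scriptL\phi=E\phi$. This is alternative (i).

If the frame is escaping, then $\phi$ is an extremizer of $\scriptL$, because $\|\scriptL\|\leq B$. In the odd case, reflecting $f_n$ exchanges the components of $P_nf_n$. By Lemma~\ref{L:norm}, we may therefore assume that $\phi$ is admissible, and then so is $c_\gamma^{-1/p}\phi$. Let $f_\delta:=c_\gamma^{-1/p}\phi_\delta$ be the corresponding function \eqref{E:fdelta}. By Lemma~\ref{L:convert},
$$
\|\Lambda_n^{-1}f_n-f_{\delta_n}\|_{L^p(\lambda_\gamma)}=\|P_nf_n-P_n\Lambda_nf_{\delta_n}\|_p\to0.
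$$
Along a subsequence $\delta_n$ decreases, and we have alternative (ii).

It remains to decide when (ii) can occur. Suppose that it holds for some normalized extremizing sequence and some symmetries. Then the functions $\Lambda_nf_{\delta_n}$, divided by their norms, form a normalized extremizing sequence. By Lemma~\ref{L:convert}, this sequence obeys \eqref{E:mass} in the escaping frame $a_n=((1+\kappa)\delta_n)^{-1}$. Propositions~\ref{P:frequency} and \ref{P:convergence} show that $\|\scriptL\|=B$ in that frame, and Lemma~\ref{L:norm} gives $\Bc=B$.

Conversely, suppose that $\Bc=B$. We have proved the dichotomy for all monomial curves, including $\gamma_0$, and for $\gamma_0$ either alternative supplies an extremizer $f$ of $E_0$. Thus there is an admissible triple $(f,f,\alpha)$. By Lemma~\ref{L:convert}, $\|f_{1/n}\|_{L^p(\lambda_\gamma)}$ has a positive limit, which we may take to be $1$ after multiplying $f$ by a constant. By Theorem~\ref{T:lower}, the functions $f_{1/n}/\|f_{1/n}\|_{L^p(\lambda_\gamma)}$ form a normalized extremizing sequence. It obeys (ii) with $\delta_n=1/n$ and $S_n$ equal to the identity. This completes the proof of Theorem~\ref{T:main}. \qed

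\end{document}
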